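\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assB}{Assumption B}
\newtheorem*{assO}{Assumption $\Omega$}
\newtheorem*{assG}{Assumption G}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\lv}{\langle v\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\tG}{\widetilde G}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\esssup}{ess\,sup}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Stationary Boltzmann equation in a convex domain]{Gradient Estimates and the Sharp Sobolev Exponent for the Stationary Boltzmann Equation in an Arbitrary Convex Domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

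\begin{abstract}
We consider the stationary Boltzmann equation with Lipschitz incoming data in a bounded convex domain, for all cutoff potentials $-3<\gamma\le 1$. We prove a pointwise bound for the gradient in $(x,v)$ of every nonnegative solution lying below a Gaussian. Neither the domain nor the solution has to be small, and the boundary needs no smoothness or curvature. Such solutions exist if the data are close to a Maxwellian, or if the domain is small. They all belong to $W^{1,p}$ if and only if an explicit integral depending only on the domain is finite. The resulting critical exponent takes every value in $[2,3]$.
\end{abstract}

\maketitle

\section{Introduction}

A rarefied gas in a steady state in a container $\Omega\subset\R^3$ is described by a solution of
\begin{equation}\label{BE}
\begin{cases}
v\cdot\nabla_xF=Q(F,F), &(x,v)\in\Omega\times\R^3,\\
F=G, &(x,v)\in\Gamma^-.
\end{cases}
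\end{equation}
Here $\Gamma^-:=\{(z,v)\in\partial\Omega\times\R^3\mid n(z)\cdot v<0\}$, and $n$ is the outward unit normal. The collision operator is $Q(F_1,F_2):=Q^+(F_1,F_2)-F_1\nu[F_2]$, where
\begin{align*}
Q^+(F_1,F_2)(v)&:=\int_{\R^3}\int_{\Sp}|v-v_*|^\gamma b(\cos\vartheta)F_1(v')F_2(v_*')\,d\sigma dv_*,\\
\nu[F](v)&:=\int_{\R^3}\int_{\Sp}|v-v_*|^\gamma b(\cos\vartheta)F(v_*)\,d\sigma dv_*,
\end{align*}
and
\[
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,\quad v_*'=\frac{v+v_*}2-\frac{|v-v_*|}2\sigma,\quad \cos\vartheta=\frac{v-v_*}{|v-v_*|}\cdot\sigma .
\]
We write $M:=\pi^{-3/2}e^{-|v|^2}$ for the standard Maxwellian.

Stationary solutions near $M$ go back to Guiraud \cite{Gui} for convex domains and to Esposito, Guo, Kim and Marra \cite{EGKM} for general ones. Maslova \cite{Mas} treated large Knudsen numbers. For the evolution problem, discontinuities form in non-convex domains \cite{Kim}, while weighted gradient estimates hold in strictly convex ones \cite{GKTT}. For the stationary problem with diffuse reflection, gradient estimates were obtained in \cite{CHK19,CK1,CK2}. For the linearized problem with incoming data, H\"older and fractional Sobolev regularity were proved in \cite{Ch,CCHS}.

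Our starting point is the theorem of Chen, Hsia, Kawagoe and Su \cite{CHKS2}. They construct a solution of \eqref{BE} with a weighted pointwise gradient bound, and deduce that it lies in $W^{1,p}$ for $p<3$. They assume that $0\le\gamma\le1$, that $b$ is constant, that $\Omega$ is small with a $C^2$ boundary of positive Gaussian curvature, and that $G-M$ is small together with its derivatives. Chen, Hsia and Kawagoe \cite{CHK} removed the smallness of $\Omega$ and kept the other hypotheses.

Less is known for soft potentials or without curvature. For $\gamma<0$ and strictly convex domains, Wu and Wang \cite{WW} proved interior H\"older continuity of every order below $\min\{1,3+\gamma\}$. For $C^1$ convex domains, Kawagoe \cite{Kaw} proved $H^s_x$ regularity for $s<\min\{1,(4+\gamma)/2\}$. Both results concern solutions near $M$. For the linearized equation with hard potentials in small $C^2$ convex domains, it is shown in \cite{CHKS1} that $W^{1,p}$ regularity holds for $p<2$, and for $p<3$ under positive curvature. That paper also gives hard sphere counterexamples at $p=2$ and $p=3$.

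In this article we remove all the hypotheses listed above from the regularity theory, and we determine the admissible exponents $p$ for each convex domain. Our setting is the following.

\begin{assB}
We have $-3<\gamma\le1$, and $b$ is measurable, positive and bounded.
\end{assB}

\begin{assO}
The set $\Omega\subset\R^3$ is nonempty, open, bounded and convex.
\end{assO}

Both are in force throughout. Assumption B is Grad's angular cutoff. Replacing $b$ by its even part does not change $Q(F,F)$, so we take $b$ even. Then $Q^+$ is symmetric. We put $D:=\diam\Omega$, $\lv:=1+|v|$, $\nabla:=\nabla_{x,v}$, and
\begin{gather*}
d(x):=\operatorname{dist}(x,\partial\Omega),\qquad \tau(x,v):=\inf\{s>0\mid x-sv\notin\Omega\},\\
q(x,v):=x-\tau(x,v)v,\qquad N(x,v):=-n(q(x,v))\cdot\frac v{|v|},\\
m_a(v):=e^{-a|v|^2},\qquad |F|_a:=\esssup|F|/m_a,\qquad L^\infty_a:=\{F\mid |F|_a<\infty\}.
\end{gather*}
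The normal exists almost everywhere on $\partial\Omega$, so $N$ is defined almost everywhere. Let $\tG(x,v):=G(q(x,v),v)$. A \emph{solution} of \eqref{BE} is a function $F\in L^\infty_a$, for some $a>0$, such that
\begin{equation}\label{mild}
F(x,v)=\tG(x,v)+\int_0^{\tau(x,v)}Q(F,F)(x-sv,v)\,ds\quad\text{a.e.}
\end{equation}
We write $X\lesssim Y$ for $X\le CY$, and $X\approx Y$ if also $Y\lesssim X$.

\begin{assG}
There are $a,A>0$ such that $\tG$ is locally Lipschitz in $\Omega\times(\R^3\setminus\{0\})$ and
\[
|\tG|\le Am_a,\qquad |\nabla\tG|\le Am_a\frac{1+\tau}{|v|N}.
\]
\end{assG}

After an arbitrarily small decrease of $a$, this holds whenever $G$ is the restriction of a Lipschitz function with $|G|+|\nabla G|\lesssim m_a$; see \eqref{dtau}. It also covers the data of \cite{CHKS2}. Indeed, their hypothesis bounds $\nabla\tG$ for small $\tau$, and the identity $\tG(x+sv,v)=\tG(x,v)$ carries that bound along each ray.

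Our first result is the gradient estimate. Recall that $\Omega$ satisfies the uniform interior (resp.\ circumscribed) sphere condition if each boundary point lies on the boundary of a ball of fixed radius that is contained in (resp.\ contains) $\Omega$.

\begin{theorem}\label{thm:grad}
Suppose Assumption G. Let $F$ be a solution of \eqref{BE} with $|F|_a\le A$ and
\begin{equation}\label{low}
\nu[F](x,v)\ge\nu_0>0\quad\text{for a.e. }x\in\Omega,\ |v|\le1.
\end{equation}
Then $F$ is locally Lipschitz in $\Omega\times\R^3$. For $0<a'<a$ and $\max\{0,-2-\gamma\}<\theta<1$, we have almost everywhere
\begin{equation}\label{main}
|\nabla F(x,v)|\lesssim m_{a'}(v)\left(\frac{e^{-\nu_0\tau/2}}{|v|N(x,v)}+\int_0^{\tau}\frac{e^{-\nu_0s/2}}{d(x-sv)^\theta}\,ds\right)\lesssim\frac{m_{a'}(v)}{d(x)},
\end{equation}
with constants depending only on $\Omega,\gamma,b,a,a',\theta,A,\nu_0$. Moreover, the following hold.
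\begin{enumerate}
\item[(i)] Every nonnegative solution $F\not\equiv0$ satisfies \eqref{low} for some $\nu_0>0$.
\item[(ii)] Suppose that $\Omega$ satisfies the uniform interior sphere condition, and that either $\gamma>-5/2$ or $\Omega$ also satisfies the uniform circumscribed sphere condition. Then
\[
|\nabla F(x,v)|\lesssim\frac{m_{a'}(v)}{|v|N(x,v)}.
\]
\end{enumerate}
\end{theorem}

The bound in (ii) has the form of the one in \cite{CHKS2,CHK}, where $F=M+M^{1/2}f$ and the exponent is $\alpha=a-1/2$. The next theorem shows that either of the two smallness conditions of \cite{CHKS2} suffices for existence, and that derivatives of the data never have to be small.

\begin{theorem}\label{thm:ex}
\begin{enumerate}
\item[(i)] Let $0<a<1$. For every $\Omega$ there are $\eps_0,C_0>0$ such that, if $|G-M|_a\le\eps_0$, then \eqref{BE} has a unique solution with $|F-M|_a\le C_0\eps_0$. It satisfies $|F-M|_a\le C_0|G-M|_a$ and \eqref{low}, and it is nonnegative if $G$ is.
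\item[(ii)] Let $a,A,c_1>0$. There is $D_0>0$ such that, if $\diam\Omega\le D_0$ and $c_1\one_{\{1\le|v|\le2\}}\le G\le Am_a$, then \eqref{BE} has a nonnegative solution in $L^\infty_a$ satisfying \eqref{low}.
\end{enumerate}
\end{theorem}

Versions of (i) for smoother domains are in \cite{CHK,Kaw,WW}, and (ii) is the regime studied in \cite{Mas}. We give proofs because we need these statements in the present generality.

Sobolev regularity is decided by the quantity
\[
\cN_p(\Omega):=\int_\Omega\int_{\Sp}N(x,\omega)^{-p}\,d\omega dx .
\]

\begin{theorem}\label{thm:sob}
Fix $0<a_0<1$ and a sufficiently small $\eps>0$. Let $F_\eps$ be the solution given by Theorem \ref{thm:ex}(i) for $G=M+\eps m_{a_0}$. For $1\le p<\infty$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\cN_p(\Omega)<\infty$.
\item[(b)] Every solution as in Theorem \ref{thm:grad} belongs to $W^{1,p}(\Omega\times\R^3)$, and $\nabla F/m_{a'}\in L^p(\Omega\times\R^3)$ for all $a'<a$.
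\item[(c)] $\nabla_xF_\eps\in L^p(\Omega\times\R^3)$.
\end{enumerate}
\end{theorem}

Thus the range of $p$ does not depend on the collision kernel, and a single smooth datum, independent of $x$, detects it in every domain.

\begin{proposition}\label{prop:geo}
\begin{enumerate}
\item[(i)] For every $\Omega$, $\cN_p(\Omega)$ is finite for $p<2$ and infinite for $p\ge3$.
\item[(ii)] If $\partial\Omega$ contains a flat disc, then $\cN_p(\Omega)<\infty$ exactly for $p<2$.
\item[(iii)] If $\Omega$ satisfies the uniform circumscribed sphere condition, then $\cN_p(\Omega)<\infty$ exactly for $p<3$.
\item[(iv)] If $\Omega=\{(x_1^2+x_2^2)^{m/2}+x_3^2<1\}$ with real $m\ge2$, then $\cN_p(\Omega)<\infty$ exactly for $p<2+\min\{1,3/(m-1)\}$.
\end{enumerate}
\end{proposition}

\begin{remark}
By (iv), the critical exponent takes all values in $(2,3]$, and positive Gaussian curvature is not necessary for the range $p<3$. By (i) and interpolation with $L^\infty$, the solutions in Theorem \ref{thm:grad} lie in $H^s$ for all $s<1$ and all $\gamma>-3$. So, under Assumption G, the thresholds $3+\gamma$ of \cite{WW} and $(4+\gamma)/2$ of \cite{Kaw} disappear.
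\end{remark}

\begin{remark}
We do not prove existence when the data and the domain are both large; Theorem \ref{thm:grad} is then conditional on the Gaussian upper bound. Also, unlike \cite{CHKS2,CHK}, we give up an arbitrarily small part of the Gaussian exponent, and our constant in \eqref{main} is not explicit.
\end{remark}

We now outline the proof. The nonlinear arguments of \cite{CHKS2,CHK} iterate in a space of differentiable functions, which requires small data. We work instead with finite differences of a given solution. By translation invariance of $Q$, they satisfy a linear equation with rough coefficients. We dominate this equation by two positive operators. Fix
\[
\max\{2,-\gamma\}<\kappa<3,\qquad r>\frac3{3-\kappa}>3,\qquad c_0,\mu>0.
\]
For an open convex set $O\subset\Omega$, define $d_O$ and $\tau_O$ in the same way as $d$ and $\tau$, and set
\begin{align*}
P\phi(x,v)&:=\int_{\R^3}k(v-w)\phi(x,w)\,dw,\qquad k(z):=|z|^{-\kappa}e^{-c_0|z|^2},\\
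S_O\phi(x,v)&:=\int_0^{\tau_O(x,v)}e^{-\mu s}\phi(x-sv,v)\,ds.
\end{align*}
The first key lemma reduces a weighted supremum to a local $L^1$ norm. It is a variant of Guo's $L^2$--$L^\infty$ argument \cite{Guo} that allows a singularity at the boundary.

\begin{lemma}\label{lem:red}
Let $0\le\theta<1$ and $C_1>0$. There are $C,T>1$ with the following property. Let $O\subset\Omega$ be open and convex, let $\Lambda\ge0$, and let $V\ge0$ satisfy
\[
[V]:=\esssup_{O\times\R^3}d_O^\theta\lv V<\infty,\qquad V\le C_1S_O(\Lambda d_O^{-\theta}+PV).
\]
Then $[V]\le C(\Lambda+\|V\|_{L^1(O\times E_T)})$, where $E_T:=\{1/T<|v|<T\}$.
\end{lemma}

If the difference quotients were unbounded, they would converge weakly to zero after normalization. Velocity averaging and the next lemma then force the relevant local $L^1$ norm to vanish, which contradicts Lemma \ref{lem:red}. This pairing of averaging with compactness of the gain term comes from \cite{DL,Lions}. It takes the place of smallness.

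\begin{lemma}\label{lem:cpt}
Let $a>0$, and let $f_j(v)$, $g_j(v)$ be bounded sequences in $L^\infty_a(\R^3)$ with $f_j\to0$ in the sense of distributions. Then $Q^+(g_j,f_j)\to0$ and $\nu[f_j]\to0$ in $L^1_{\rm loc}(\R^3)$.
\end{lemma}

Section \ref{sec:pre} contains the estimates for the collision operator, including Lemma \ref{lem:cpt}, and the geometric estimates. In Section \ref{sec:lin} we prove Lemma \ref{lem:red} and solve the linearized problem. The three theorems are proved in Section \ref{sec:non}, and Proposition \ref{prop:geo} in the appendix.

\section{Preliminary estimates}\label{sec:pre}

\subsection{Estimates for the collision operator}

Conservation of energy gives $m_a(v')m_a(v_*')=m_a(v)m_a(v_*)$. Hence
\begin{equation}\label{Qbasic}
\begin{gathered}
Q^+(m_a,m_a)=m_a\nu[m_a],\qquad \nu[m_a]\approx\lv^\gamma,\\
|Q(F_1,F_2)|\lesssim|F_1|_a|F_2|_a\lv^\gamma m_a .
\end{gathered}
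\end{equation}
Since $k\in L^1\cap L^{r/(r-1)}$, the operator $P$ is bounded on every $L^p$, and
\begin{equation}\label{Pr}
|P\phi(x,v)|\lesssim\|\phi(x,\cdot)\|_{L^r}.
\end{equation}

\begin{lemma}\label{lem:ker}
Let $0<a'<a''$ and $c_0\le\min\{a',a''-a'\}/8$. Then
\[
|Q^+(F,u)|\lesssim|F|_{a''}\,m_{a'}P(|u|/m_{a'}),\qquad m_{a''}|\nu[u]|\lesssim m_{a'}P(|u|/m_{a'}).
\]
\end{lemma}

\begin{proof}
We use Carleman's variables $z=v'-v$ and $y=v_*'-v\in z^\perp$. They satisfy $v_*=v+y+z$ and $d\sigma dv_*=4|z|^{-1}|v-v_*|^{-1}dydz$. As $z=v_*-v_*'$,
\[
\frac{m_{a'}(v')m_{a''}(v_*')}{m_{a'}(v)}=e^{-a'|v_*|^2-(a''-a')|v_*'|^2}\le e^{-2c_0|z|^2}e^{-c_0|v+y|^2}.
\]
By separating $|y|\le1$ from $|y|>1$, and using $-\kappa<\gamma\le1$, we find
\[
\int_{z^\perp}(|z|^2+|y|^2)^{\frac{\gamma-1}2}e^{-c_0|v+y|^2}\,dy\lesssim1+|z|^{1-\kappa}.
\]
Since $|z|^{-1}(1+|z|^{1-\kappa})e^{-2c_0|z|^2}\lesssim k(z)$, this proves the estimate for $Q^+(u,F)=Q^+(F,u)$. The second estimate follows from $m_{a''}(v)m_{a'}(w)\le m_{a'}(v)e^{-2c_0|v-w|^2}$.
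\end{proof}

Surface area is monotone under inclusion of convex sets. So for every bounded open convex set $K$ and every ball $B_l$ of radius $l$,
\begin{equation}\label{area}
\mathcal H^2(\partial K\cap B_l)\le4\pi l^2 .
\end{equation}

\begin{lemma}\label{lem:gain}
Let $a,\eta>0$ and $\beta:=\min\{1,(3+\gamma)/2\}$. Then
\[
Q^+(m_a\one_{\{|v|\le\eta\}},m_a)\lesssim\eta^\beta\lv m_a .
\]
If $a<1$, then also $Q^+(M,m_a)\lesssim\lv^{\gamma-2}m_a$.
\end{lemma}

\begin{proof}
As $\sigma$ varies, $v'$ covers a sphere of radius $|v-v_*|/2$. By \eqref{area},
\[
\int_{\Sp}\one_{\{|v'|\le\eta\}}\,d\sigma\lesssim\Big(\frac\eta{|v-v_*|}\Big)^\beta,\qquad\int_{\Sp}m_{1-a}(v')\,d\sigma\lesssim\langle v-v_*\rangle^{-2}.
\]
Multiply by $|v-v_*|^\gamma m_a(v)m_a(v_*)$ and integrate in $v_*$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cpt}]
We have $\int f_j\psi\,dv\to0$ whenever $m_a\psi\in L^1$. Thus $\nu[f_j]\to0$ pointwise, and dominated convergence applies.

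Next, let $\widetilde Q^+$ be the gain operator with kernel $\Phi(|v-v_*|)\tilde b(\cos\vartheta)$, where $\Phi\in C_c^\infty(0,\infty)$ and $\tilde b\in C_c^\infty(-1,1)$. Then
\[
\|(Q^+-\widetilde Q^+)(g_j,f_j)\|_{L^1}\lesssim\iiint\big||v-v_*|^\gamma b-\Phi\tilde b\big|m_a(v)m_a(v_*)\,d\sigma dv_*dv,
\]
which can be made as small as we like. So it suffices to treat $\widetilde Q^+$. For such kernels, the theorem of Lions \cite{Lions}, in the form of \cite[Theorem 3.1]{MV}, states that $\|\widetilde Q^+(g,f)\|_{H^1}\lesssim\|g\|_{L^2}\|f\|_{L^1}$. Hence $\widetilde Q^+(g_j,f_j)$ is relatively compact in $L^1_{\rm loc}$. For a test function $\varphi$, the pre-postcollisional change of variables gives
\[
\int\widetilde Q^+(g_j,f_j)\varphi\,dv=\int g_j(v)\left(\int f_j(v_*)\psi(v,v_*)\,dv_*\right)dv
\]
with a bounded function $\psi$ independent of $j$. The inner integral is bounded and tends to zero for each $v$. So the only possible limit is zero.
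\end{proof}

\subsection{Geometric estimates on convex domains}

For $1\le p\le\infty$ and any set $E$ of velocities, $S_O$ is bounded on $L^p(O\times E)$ with norm at most $1/\mu$. The constants in the next lemma are uniform over open convex sets $O\subset\Omega$.

\begin{lemma}\label{lem:d}
For $0\le\theta<1$, $\eta>0$ and $x\in O$, we have
\begin{gather}
S_O(d_O^{-\theta})\lesssim d_O^{-\theta}\lv^{-1},\label{Sd}\\
\int_{\{d_O<\eta\}}d_O^{-\theta}\,dy\lesssim\eta^{1-\theta},\qquad\int_{O\cap B(x,\eta)}\frac{d_O(y)^{-\theta}}{|x-y|^2}\,dy\lesssim\eta^{1-\theta}.\label{intd}
\end{gather}
\end{lemma}

\begin{proof}
The function $d_O$ is concave, so $d_O(x-sv)\ge(1-s/\tau_O)d_O(x)$; compare \cite{Ch}. Splitting the integral at $\tau_O/2$, we obtain
\[
\int_0^{\tau_O}e^{-\mu s}(1-s/\tau_O)^{-\theta}ds\lesssim\min\{1,\tau_O\}\le\min\{1,D/|v|\}.
\]
This is \eqref{Sd}.

The level sets of $d_O$ bound convex sets, and $|\nabla d_O|=1$ a.e. The coarea formula and \eqref{area} give
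\[
\int_{B(x,l)\cap\{d_O<\eta\}}d_O^{-\theta}\,dy\lesssim l^2\eta^{1-\theta}.
\]
The choice $l=D$ proves the first bound in \eqref{intd}. The choice $\eta=l$ shows that $\int_{O\cap B(x,l)}d_O^{-\theta}\lesssim l^{3-\theta}$. Summing over dyadic shells gives the second bound.
\end{proof}

The function $\tau$ is concave in $x$, and $1/\tau$ is convex in $v$. Therefore $\tau$ is locally Lipschitz where $v\ne0$. For each $x$ and a.e.\ $v$,
\begin{equation}\label{dtau}
\nabla_x\tau=-\frac{n(q)}{|v|N},\qquad\nabla_v\tau=-\tau\nabla_x\tau,\qquad\tau|v|N=n(q)\cdot(q-x)\ge d(x).
\end{equation}
For a parameter $\eps_1>0$, we define
\[
W(x,v):=m_{\eps_1}(v)\frac{e^{-\mu\tau}}{|v|N}.
\]
By \eqref{dtau}, $W\lesssim1/d$. The following lemma replaces the inequality $d^{1/2}\lesssim N$ of \cite{CHKS2}, which requires curvature. Logarithmic bounds of this type, for smooth strictly convex domains, appear in \cite{CHK19,CK1}.

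\begin{lemma}\label{lem:W}
For every ball $B_l\subset\R^3$ of radius $l$,
\begin{equation}\label{morrey}
\int_{B_l}W(x,w)\,dw\lesssim l^2\log\big(2+1/d(x)\big).
\end{equation}
If $\kappa-2<\theta<1$, then $PW\lesssim d^{-\theta}$.
\end{lemma}

\begin{proof}
By \eqref{dtau}, $W=m_{\eps_1}\tau^{-1}e^{-\mu\tau}|\nabla_v\tau|$. The level set $\{w\mid\tau(x,w)=t\}$ is the convex surface $(x-\partial\Omega)/t$, and $|w|\ge d(x)/t$ on it. The coarea formula and \eqref{area} yield
\[
\int_{B_l}W\,dw\le4\pi l^2\int_0^\infty e^{-\mu t-\eps_1d(x)^2/t^2}\,\frac{dt}t,
\]
which gives \eqref{morrey}. We also have $\int_{B_l}W\lesssim l^3/d$. Choose $\kappa-2<\theta'<\theta$. A weighted geometric mean of the two bounds gives $\int_{B_l}W\lesssim l^{2+\theta'}d^{-\theta}$. Since $2+\theta'>\kappa$, we can sum over dyadic shells centered at $v$.
\end{proof}

\section{The linearized case}\label{sec:lin}

We first show that transport followed by a velocity average reduces a boundary singularity.

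\begin{lemma}\label{lem:mix}
Let $0\le\theta<1$, and let $\rho=\rho(x)$ satisfy $0\le\rho\le\lambda d_O^{-\theta}$. For every $\eta>0$,
\[
\|S_O\rho(x,\cdot)\|_{L^r}\lesssim\big(\lambda d_O(x)^{-\theta}\big)^{1-\frac1r}\big(\lambda\eta^{1-\theta}+\eta^{-2}\|\rho\|_{L^1(O)}\big)^{\frac1r}.
\]
In particular,
\begin{equation}\label{improve}
PS_O(d_O^{-\theta})\lesssim d_O^{-\theta(1-1/r)}.
\end{equation}
\end{lemma}

\begin{proof}
For $\varphi\ge0$, polar coordinates in $w$ and in $y-x$ give
\begin{equation}\label{polar}
\int_{\R^3}\varphi(|w|)S_O\rho(x,w)\,dw\le\int_0^\infty t\varphi(t)\,dt\int_O\frac{\rho(y)}{|x-y|^2}\,dy .
\end{equation}
By \eqref{Sd}, $(S_O\rho)^r\lesssim(\lambda d_O^{-\theta})^{r-1}\langle w\rangle^{1-r}S_O\rho$. Apply \eqref{polar} with $\varphi(t)=(1+t)^{1-r}$; the $t$-integral converges because $r>3$. Then split the $y$-integral at $|x-y|=\eta$ and use \eqref{intd}. The last assertion follows by taking $\eta=1$ and using \eqref{Pr}.
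\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:red}]
Put $\lambda:=[V]$ and $\rho(x):=\|V(x,\cdot)\|_{L^r}$. Then $\rho\lesssim\lambda d_O^{-\theta}$, and \eqref{Pr} gives
\begin{equation}\label{Vrho}
V\lesssim S_O(\Lambda d_O^{-\theta}+\rho).
\end{equation}
Take the $L^r$ norm in $v$. By \eqref{Sd}, Lemma \ref{lem:mix} with small $\eta$, and Young's inequality, we have for every $\eps>0$
\[
\rho\lesssim\big(\Lambda+\eps\lambda+C_\eps\|\rho\|_{L^1}\big)d_O^{-\theta}.
\]
Inserting this into \eqref{Vrho} and using \eqref{Sd} yields $\lambda\lesssim\Lambda+\eps\lambda+C_\eps\|\rho\|_{L^1}$. As $\lambda$ is finite, we get $\lambda\lesssim\Lambda+\|\rho\|_{L^1}$.

On the other hand, for every $\eps>0$ and $T>1$,
\begin{align*}
\rho&\le\lambda d_O^{-\theta}\|\lv^{-1}\|_{L^r(\R^3\setminus E_T)}+(\lambda d_O^{-\theta})^{1-\frac1r}\|V(x,\cdot)\|_{L^1(E_T)}^{\frac1r}\\
&\le\big(\|\lv^{-1}\|_{L^r(\R^3\setminus E_T)}+\eps\big)\lambda d_O^{-\theta}+C_\eps\|V(x,\cdot)\|_{L^1(E_T)}.
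\end{align*}
Integrate over $O$ using \eqref{intd}. For large $T$ and small $\eps$, the term containing $\lambda$ is absorbed.
\end{proof}

Now let $\nu_M:=\nu[M]$ and $KH:=2Q^+(M,H)-M\nu[H]$, so that
\begin{equation}\label{expand}
Q(M+H,M+H)=-\nu_MH+KH+Q(H,H).
\end{equation}

\begin{lemma}\label{lem:lin}
Let $0<a<1$ and $\Lambda:=|g|_a+|\phi/\lv|_a<\infty$. Then the problem
\[
v\cdot\nabla_xH+\nu_MH=KH+\phi,\qquad H|_{\Gamma^-}=g,
\]
understood along characteristics, has a unique solution in $L^\infty_a$, and $|H|_a\lesssim\Lambda$.
\end{lemma}

\begin{proof}
Let $S_M$ be defined like $S_\Omega$, with $\nu_M$ in place of $\mu$. Take $\mu=\inf_{|v|\le1}\nu_M$. Since $\tau\le D$ for $|v|\ge1$, we have $|S_M\psi|\lesssim S_\Omega|\psi|$. Lemma \ref{lem:ker} gives $|KH|\lesssim m_aP(|H|/m_a)$.

Assume first that $a>1/2$. For $0\le t\le1$, let $H\in L^\infty_a$ solve the problem with $tK$ in place of $K$, that is,
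\[
H=e^{-\nu_M\tau}g(q,v)+S_M\phi+tS_MKH.
\]
Put $V:=t|S_MKH|/m_a$. By \eqref{Sd} with $\theta=0$, the functions $|H|/m_a$ and $V$ differ by $O(\Lambda)$, the product $\lv V$ is bounded, and $V\lesssim S_\Omega(\Lambda+PV)$. Lemma \ref{lem:red} with $\theta=0$ gives
\begin{equation}\label{L2Linf}
|H|_a\lesssim\Lambda+\|H\|_{L^2(\Omega\times E_T)}.
\end{equation}

Let $(H_1,H_2):=\iint H_1H_2M^{-1}dxdv$ and $L_t:=\nu_M-tK$. We recall the classical identity
\[
(L_1M\psi,M\psi)=\frac14\int|v-v_*|^\gamma b\,MM_*(\psi'+\psi_*'-\psi-\psi_*)^2\,d\sigma dv_*dvdx,
\]
together with the symmetry of $L_1$. Since $L_t=(1-t)\nu_M+tL_1$, the form of $L_t$ is symmetric, and $0\le(L_t\psi,\psi)\le4(\nu_M\psi,\psi)$. Integrating $H\,v\cdot\nabla_xH$ along characteristics and using $2a>1$, we get
\[
(L_tH,H)\le\frac12\int_{\Gamma^-}g^2M^{-1}|n\cdot v|\,d\Sigma dv+(\phi,H)\lesssim\Lambda^2+\Lambda|H|_a .
\]
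The Cauchy--Schwarz inequality for this form, with test functions supported in $\Omega\times E_T$, gives $\|L_tH\|^2_{L^2(\Omega\times E_T)}\lesssim\Lambda^2+\Lambda|H|_a$. Now
\[
H=g(q,v)+\int_0^\tau(\phi-L_tH)(x-sv,v)\,ds,
\]
and $\tau\le DT$ on $E_T$. Hence $\|H\|_{L^2(\Omega\times E_T)}\lesssim\Lambda+(\Lambda|H|_a)^{1/2}$. With \eqref{L2Linf}, this gives $|H|_a\lesssim\Lambda$ uniformly in $t$.

The problem is solvable for $t=0$. If it is solvable for $t_0$, we move $(t-t_0)KH$ into the source and solve by contraction for $|t-t_0|$ below a fixed number. So we reach $t=1$ in finitely many steps.

For $a\le1/2$ we use a splitting as in \cite{Caf}. By \eqref{Sd}, for large $T'$ the operator $S_M\one_{\{|v|>T'\}}K$ is a contraction on both $L^\infty_a$ and $L^\infty_{3/4}$. Let $H_1\in L^\infty_a$ solve the problem with $\one_{\{|v|>T'\}}K$ in place of $K$. Let $H_2\in L^\infty_{3/4}$ solve the original problem with zero boundary data and source $\one_{\{|v|\le T'\}}KH_1$. Then $H=H_1+H_2$ is a solution with $|H|_a\lesssim\Lambda$. Finally, if $H=S_MKH\in L^\infty_a$, then
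\[
H=(I-S_M\one_{\{|v|>T'\}}K)^{-1}S_M\one_{\{|v|\le T'\}}KH\in L^\infty_{3/4},
\]
and so $H=0$.
\end{proof}

\section{The nonlinear case}\label{sec:non}

After a change on a null set, a solution is absolutely continuous along almost every characteristic. For $0\le s\le\tau$, it satisfies
\begin{equation}\label{duh}
F(x,v)=e^{-\int_0^s\nu[F]}F(x-sv,v)+\int_0^se^{-\int_0^t\nu[F]}Q^+(F,F)(x-tv,v)\,dt,
\end{equation}
where $\nu[F]$ is integrated along the backward characteristic from $(x,v)$.

\subsection{The lower bound for the collision frequency}

We use the spreading of positivity by the gain term, as in \cite{PW}.

\begin{proof}[Proof of Theorem \ref{thm:grad}(i)]
Let $F\ge0$, so that $\tG\ge0$. If $\tG\equiv0$, then $\iint Q(F,F)=0$ shows that the outgoing trace of $F$ vanishes, and \eqref{duh} gives $F\equiv0$. Otherwise, the continuity of $\tG$ and \eqref{duh} show that $F$ has a positive lower bound on some set $B(x_0,l_0)\times B(v_0,l)$ with $B(x_0,l_0)\subset\Omega$.

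Let $\chi\ge0$ be continuous, positive in $B(v_0,l)$, and zero elsewhere. Then $Q^+(\chi,\chi)$ is continuous, as the substitution $v_*=v+z$ shows. It is positive for $|v-v_0|<\sqrt2\,l$. Indeed, for $v_*=v_0$ and $\sigma\perp v-v_0$, both $v'$ and $v_*'$ are at distance $|v-v_0|/\sqrt2$ from $v_0$. So $Q^+(F,F)$ has a positive lower bound on $B(x_0,l_0)\times B(v_0,6l/5)$. By \eqref{duh} with small $s$, $F$ has one on $B(x_0,l_0/2)\times B(v_0,6l/5)$. After finitely many steps, $F\ge c>0$ on $B(x_0,l_1)\times B(0,2)$ for some $l_1>0$.

For any $x\in\Omega$, consider the velocities $1<|w|<2$ whose backward ray from $x$ meets $B(x_0,l_1/2)$. They form a set of measure $\gtrsim(l_1/D)^2$. For these $w$, \eqref{duh} gives $F(x,w)\gtrsim c$. This implies \eqref{low}.
\end{proof}

\subsection{Estimates for finite differences}

Let $F$, $a'$ and $\theta$ be as in Theorem \ref{thm:grad}. We choose
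\[
a'':=\frac{a+a'}2,\quad\eps_1:=\frac{a''-a'}2,\quad\mu:=\frac{\nu_0}2,\quad\max\{2,-\gamma\}<\kappa<2+\theta,
\]
and take $c_0$ as in Lemma \ref{lem:ker}. For $|v|\ge1$, we have $|\nu[F]|\lesssim|v|$ and $\tau\le D/|v|$. Together with \eqref{low}, this gives
\begin{equation}\label{damp}
e^{-\int_0^s\nu[F]}\lesssim e^{-\nu_0s},\qquad0\le s\le\tau .
\end{equation}

Let $\delta=(h,\xi)\in\R^6$ with $|\xi|\le1$. The set $\Omega_h:=\Omega\cap(\Omega-h)$ is convex, and the distance to its boundary is $d_h(x):=\min\{d(x),d(x+h)\}$. On $\Omega_h\times\R^3$ we put $\phi^\delta(x,v):=\phi(x+h,v+\xi)$, $\Delta_\delta\phi:=\phi^\delta-\phi$, and
\[
u_\delta:=\frac{\Delta_\delta F}{m_{a'}},\qquad R_\delta:=\frac{|\Delta_\delta Q^+(F,F)|+m_{a''}|\Delta_\delta\nu[F]|}{m_{a'}},\qquad W_\delta:=\int_0^1W^{t\delta}\,dt .
\]
For each fixed $\delta$, the inequalities below hold almost everywhere. By Fubini's theorem, this is enough to integrate them along characteristics.

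Translation invariance gives
\[
\Delta_\delta Q^+(F,F)=Q^+(F^\delta+F,\Delta_\delta F),\qquad\Delta_\delta\nu[F]=\nu[\Delta_\delta F].
\]
Also $\lv m_a(v+\xi)\lesssim m_{a''}(v)$. Lemmas \ref{lem:ker} and \ref{lem:W} and the concavity of $d$ therefore give
\begin{equation}\label{RP}
R_\delta\lesssim P|u_\delta|\lesssim1,\qquad W_\delta\lesssim d_h^{-1},\qquad PW_\delta\lesssim d_h^{-\theta}.
\end{equation}

\begin{lemma}\label{lem:diff}
With $\tau_*:=\min\{\tau,\tau^\delta\}$, we have
\[
|u_\delta(x,v)|\lesssim|\delta|W_\delta(x,v)+\int_0^{\tau_*}e^{-\nu_0s}R_{(h-s\xi,\xi)}(x-sv,v)\,ds .
\]
\end{lemma}

\begin{proof}
Let $\delta_s:=(h-s\xi,\xi)$ and
\[
y(s):=F\big(x+h-s(v+\xi),v+\xi\big)-F(x-sv,v)=\Delta_{\delta_s}F(x-sv,v).
\]
With all terms evaluated at $(x-sv,v)$,
\[
y'-\nu[F]\,y=-\Delta_{\delta_s}Q^+(F,F)+F^{\delta_s}\Delta_{\delta_s}\nu[F].
\]
In view of \eqref{damp}, it remains to prove that $e^{-\nu_0\tau_*}|y(\tau_*)|\lesssim|\delta|m_{a'}W_\delta$.

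By \eqref{mild}, \eqref{Qbasic} and the bounds on $F$ and $\tG$,
\[
|F(x-\tau_*v,v)-\tG(x,v)|\lesssim m_{a''}(v)\min\{1,\tau-\tau_*\}.
\]
The same bound holds on the other characteristic, with $\tau^\delta$ in place of $\tau$. Hence
\[
|y(\tau_*)|\lesssim|\Delta_\delta\tG|+m_{a''}\min\{1,|\Delta_\delta\tau|\}.
\]
Let $\Theta:=e^{-\nu_0\tau}$, so that $e^{-\nu_0\tau_*}=\max\{\Theta,\Theta^\delta\}$. Then $e^{-\nu_0\tau_*}\min\{1,|\Delta_\delta\tau|\}\lesssim|\Delta_\delta\Theta|$. The discrete product rule now gives
\[
e^{-\nu_0\tau_*}|y(\tau_*)|\lesssim|\Delta_\delta(\Theta\tG)|+m_{a''}|\Delta_\delta\Theta| .
\]
By \eqref{dtau} and Assumption G,
\[
|\nabla\Theta|+m_a^{-1}|\nabla(\Theta\tG)|\lesssim\frac{e^{-\mu\tau}}{|v|N}.
\]
Integrate along the segment from $(x,v)$ to $(x,v)+\delta$, and use $m_{a''}(v)\lesssim m_{a'}(v)m_{\eps_1}(v+t\xi)$.
\end{proof}

\begin{lemma}\label{lem:lip}
If $\xi=0$ or $h=0$, then
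\[
|u_\delta|\lesssim|\delta|(W_\delta+d_h^{-\theta}),\qquad R_\delta\lesssim|\delta|d_h^{-\theta}.
\]
The constants depend only on the parameters listed in Theorem \ref{thm:grad}.
\end{lemma}

\begin{proof}
We run the argument twice, first for $\xi=0$ and all $a'<a$, and then for $h=0$. Put $V:=S_{\Omega_h}R_\delta$ and $\lambda:=\esssup d_h^\theta\lv V$. By \eqref{RP} and \eqref{Sd}, $\lambda\lesssim1$.

\emph{Step 1.} We claim that
\begin{equation}\label{uV}
|u_\delta|\lesssim|\delta|(W_\delta+d_h^{-\theta})+V .
\end{equation}
For $\xi=0$, this follows from Lemma \ref{lem:diff}, because $\tau_*=\tau_{\Omega_h}$. For $h=0$, write
\[
\Delta_{(-s\xi,\xi)}\phi(y,v)=\Delta_{(0,\xi)}\phi(y,v)+\Delta_{(-s\xi,0)}\phi(y,v+\xi).
\]
To the last term we apply the case $\xi=0$ of the present lemma, with $a''$ in place of $a'$. The better exponent absorbs the shift of $v$ in the Gaussian weights. We obtain, for $s<\tau_*$,
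\[
R_{(-s\xi,\xi)}(x-sv,v)\le R_\delta(x-sv,v)+Cs|\xi|\big(d(x-sv)^{-\theta}+d(x-s(v+\xi))^{-\theta}\big).
\]
Now \eqref{uV} follows from Lemma \ref{lem:diff} and \eqref{Sd}.

\emph{Step 2.} From \eqref{RP} and \eqref{uV} we get $R_\delta\lesssim|\delta|d_h^{-\theta}+PV$. Hence
\begin{equation}\label{bounds}
R_\delta\lesssim(|\delta|+\lambda)d_h^{-\theta},\qquad|u_\delta|\lesssim(|\delta|+\lambda)d_h^{-1}.
\end{equation}
Moreover, Lemma \ref{lem:red} applies to $V$ with $O=\Omega_h$ and $\Lambda=|\delta|$. Since $S_{\Omega_h}$ is bounded on $L^1(\Omega_h\times E_T)$, it yields
\begin{equation}\label{lamR}
\lambda\lesssim|\delta|+\|R_\delta\|_{L^1(\Omega_h\times E_T)}.
\end{equation}
By \eqref{uV} and \eqref{bounds}, the lemma follows once we show that $\lambda\lesssim|\delta|$.

\emph{Step 3.} Suppose this fails. Then there are solutions $F_j$, satisfying the hypotheses with the same parameters, and increments $\delta_j=(h_j,\xi_j)$ of the type under consideration, such that $\lambda_j/|\delta_j|\to\infty$. As $\lambda_j\lesssim1$, we have $\delta_j\to0$. Let $w_j:=\Delta_{\delta_j}F_j/\lambda_j$. By \eqref{bounds}, $|w_j|\lesssim m_{a'}$ locally uniformly in $x\in\Omega$. Moving the difference onto a test function shows that $w_j\to0$ in distributions, because $F_j$ is bounded and $|\delta_j|/\lambda_j\to0$.

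We claim that, for every $\varphi\in C_c^\infty(\R^3)$,
\begin{equation}\label{avg}
\int w_j(x,v)\varphi(v)\,dv\to0\quad\text{in }L^2_{\rm loc}(\Omega).
\end{equation}
If $h_j=0$, the integral is $O(|\delta_j|/\lambda_j)$ uniformly in $x$. If $\xi_j=0$, then $v\cdot\nabla_xw_j=\Delta_{\delta_j}Q(F_j,F_j)/\lambda_j$. By \eqref{bounds}, this is $O(\lv m_{a'})$ locally uniformly in $x$. The averaging lemma of \cite{GLPS} states that
\[
\Big\|\int w\varphi\,dv\Big\|_{H^{1/2}(\R^3)}\le C_\varphi\big(\|w\|_{L^2(\R^6)}+\|v\cdot\nabla_xw\|_{L^2(\R^6)}\big).
\]
We apply it to $\chi(x)w_j$ with $\chi\in C_c^\infty(\Omega)$. By Rellich's theorem, the averages are relatively compact in $L^2_{\rm loc}(\Omega)$. Their weak limit is zero, so \eqref{avg} holds.

Use \eqref{avg} for a countable family of $\varphi$ that is dense in $L^1$, and pass to a diagonal subsequence. Then $w_j(x,\cdot)\to0$ in distributions for a.e.\ $x\in\Omega$. We apply Lemma \ref{lem:cpt} to $w_j(x,\cdot)$ and $(F_j^{\delta_j}+F_j)(x,\cdot)$, and find that
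\[
\lambda_j^{-1}\|R_{\delta_j}(x,\cdot)\|_{L^1(E_T)}\to0\quad\text{for a.e. }x\in\Omega.
\]
By \eqref{bounds}, the left side is $O(d_{h_j}^{-\theta})$. Its integral over $\{d>\eta\}$ therefore tends to zero by dominated convergence. Its integral over the rest of $\Omega_{h_j}$ is $O(\eta^{1-\theta})$ by \eqref{intd}. Thus $\|R_{\delta_j}\|_{L^1(\Omega_{h_j}\times E_T)}=o(\lambda_j)$, which contradicts \eqref{lamR}.
\end{proof}

\subsection{The gradient estimate}

\begin{proof}[Proof of Theorem \ref{thm:grad}]
By Lemma \ref{lem:lip} and \eqref{RP}, $F$ has a locally Lipschitz representative. Put $U:=|\nabla F|/m_{a'}$. As $\delta\to0$, we have $W_\delta\to W$ in $L^1_{\rm loc}$. Hence $U\lesssim W+d^{-\theta}\lesssim1/d$, and Lemma \ref{lem:W} gives
\begin{equation}\label{PU}
PU\lesssim d^{-\theta}.
\end{equation}
It follows that $Q^+(F,F)$ and $\nu[F]$ are locally Lipschitz, with gradients $2Q^+(F,\nabla F)$ and $\nu[\nabla F]$. By Lemma \ref{lem:ker},
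\[
|\nabla Q^+(F,F)|+m_{a''}|\nabla\nu[F]|\lesssim m_{a'}PU.
\]

We return to Lemma \ref{lem:diff}. Let $(x_t,v_t):=(x,v)+t\delta$ for $0\le t\le1$. The segment that joins the two characteristics at time $s$ consists of the points $(x_t-sv_t,v_t)$. By convexity, $\tau_*\le\tau(x_t,v_t)$. If $|\xi|\lv\le1$, the Gaussian weights at $v$ and $v_t$ are comparable, and so
\[
R_{(h-s\xi,\xi)}(x-sv,v)\lesssim(1+s)|\delta|\int_0^1PU(x_t-sv_t,v_t)\,dt .
\]
Therefore $|u_\delta(x,v)|\lesssim|\delta|\int_0^1(W+S_\Omega PU)(x_t,v_t)\,dt$. Letting $\delta\to0$ along the coordinate axes, we obtain
\begin{equation}\label{USPU}
U\lesssim W+S_\Omega PU .
\end{equation}
With \eqref{PU}, this is the first inequality in \eqref{main}. The second follows from \eqref{dtau} and \eqref{Sd}.

It remains to prove (ii). Let $\ell$ be the length of the chord of $\Omega$ through $x$ in the direction $v$. If an interior ball of radius $r_0$ touches $\partial\Omega$ at $q$, then
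\[
d\big(q+r_0Nv/|v|\big)\ge r_0\big(1-\sqrt{1-N^2}\big)\ge r_0N^2/2.
\]
Along the chord, $d$ is concave. So it lies above the tent function of this height that vanishes at the endpoints. Hence
\[
\int_0^\tau d(x-sv)^{-\theta}ds\lesssim\frac{\ell N^{-2\theta}}{|v|}.
\]
If $\gamma>-5/2$, we take $\theta=1/2$ and use $\ell\le D$. If there are circumscribed spheres of radius $R$, then $\ell\le2RN$, and any $\theta<1$ works.
\end{proof}

\subsection{Existence}

\begin{proof}[Proof of Theorem \ref{thm:ex}(i)]
Send $H$ to the solution given by Lemma \ref{lem:lin} with $g=G-M$ and $\phi=Q(H,H)$. By \eqref{Qbasic}, this map is a contraction of the ball $|H|_a\le C_0\eps_0$, for suitable $C_0$ and small $\eps_0$. Its fixed point satisfies $|H|_a\le C_0|g|_a$. By \eqref{expand}, $F=M+H$ solves \eqref{BE}, and $\nu[F]\ge\nu_M/2$.

For $G\ge0$, we modify the gain term in the spirit of \cite{AN}. Add to $\phi$ the term
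\[
Q^+(|F|,|F|)-Q^+(F,F)=4Q^+(M,F_-)+4Q^+(F_+-M,F_-),
\]
where $F_\pm:=\max\{\pm F,0\}$. Pointwise, $F_-$ and $F_+-M$ are $1$-Lipschitz functions of $H$ that vanish at $H=0$. On our ball, $F_-=0$ for $|v|\le T_0$, where $T_0\to\infty$ as $\eps_0\to0$. By Lemma \ref{lem:ker} and \eqref{Qbasic}, the new term has Lipschitz constant
\[
\lesssim\sup_v\lv^{-1}P\one_{\{|v|>T_0\}}+\eps_0
\]
from the norm $|\cdot|_a$ to the norm $|\cdot/\lv|_a$. This tends to zero with $\eps_0$, so the modified map is still a contraction. Its fixed point satisfies $v\cdot\nabla_xF+\nu[F]F=Q^+(|F|,|F|)\ge0$. Hence it is nonnegative and solves \eqref{BE}. By uniqueness, it is the solution found above.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}(ii)]
We may assume $D\le1$. Let $X$ be the set of measurable functions with
\[
\frac{c_1}2\one_{\{1\le|v|\le2\}}\le F\le\big(2A+A_1\one_{\{|v|\le\eta\}}\big)m_a .
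\]
Every $F\in X$ satisfies \eqref{low}, with $\nu_0$ depending only on $c_1,\gamma,b$. By \eqref{Qbasic} and Lemma \ref{lem:gain},
\[
Q^+(F,F)\le C_2\big(A^2+(A+A_1)A_1\eta^\beta\big)\lv m_a,
\]
where $C_2$ depends only on $a,\gamma,b$. Put $A_1:=4C_2A^2/\nu_0$. Then fix $\eta\le1$ so small that $Q^+(F,F)\le2C_2A^2\lv m_a$.

Let $\mathcal TF$ solve $v\cdot\nabla_x\mathcal TF+\nu[F]\mathcal TF=Q^+(F,F)$ with incoming data $G$. Then $\mathcal TF\ge0$, and
\[
\mathcal TF\le(A+A_1)m_a\quad(|v|\le\eta),\qquad\mathcal TF\le\big(A+4C_2A^2D/\eta\big)m_a\quad(|v|>\eta).
\]
For $1\le|v|\le2$, we also have $\mathcal TF\ge c_1e^{-C(A+A_1)D}$. So $\mathcal T$ maps $X$ into itself if $D$ is small.

The set $X$ is complete for the norm $\|F\|_*:=\esssup_x\|F(x,\cdot)/m_{a/2}\|_{L^r}$. The difference $Z=\mathcal TF_1-\mathcal TF_2$ has zero incoming data and satisfies
\[
v\cdot\nabla_xZ+\nu[F_1]Z=Q^+(F_1+F_2,F_1-F_2)-\nu[F_1-F_2]\,\mathcal TF_2 .
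\]
Lemma \ref{lem:ker} and \eqref{Pr} give $|Z|\lesssim m_{a/2}\min\{1,D/|v|\}\|F_1-F_2\|_*$, with a constant independent of $\Omega$. Thus $\|Z\|_*\lesssim D^{3/r}\|F_1-F_2\|_*$, and $\mathcal T$ is a contraction for small $D$.
\end{proof}

\subsection{The range of Sobolev exponents}

\begin{proof}[Proof of Theorem \ref{thm:sob}]
(a)$\Rightarrow$(b). By Proposition \ref{prop:geo}(i), we have $p<3$. Therefore
\[
\|W\|_{L^p}^p\le\cN_p(\Omega)\int_0^\infty t^{2-p}e^{-p\eps_1t^2}dt<\infty .
\]
Iterating \eqref{USPU} gives, for every $J\ge1$,
\[
U\lesssim\sum_{j=0}^{J-1}(S_\Omega P)^jW+S_\Omega(PS_\Omega)^{J-1}PU .
\]
The sum lies in $L^p$, since $S_\Omega$ and $P$ are bounded there. By \eqref{PU}, \eqref{improve} and \eqref{Sd}, the last term is $O(d^{-\theta_J})$ with $\theta_J=\theta(1-1/r)^{J-1}$. Choose $J$ with $p\theta_J<1$. Then $d^{-\theta_J}\in L^p(\Omega)$ by \eqref{intd}, so $m_\eta U\in L^p$ for every $\eta>0$. Since $a'<a$ is arbitrary, (b) follows.

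(b)$\Rightarrow$(c). The solution $F_\eps$ satisfies the hypotheses of Theorem \ref{thm:grad} for any $0<a<a_0$.

(c)$\Rightarrow$(a). Write $F=F_\eps=M+H$ and $\mathcal Q:=Q(F,F)$. Recall that $|H|\le C_0\eps m_{a_0}$.

\emph{Step 1: $\mathcal Q$ is negative near the incoming boundary.} By Lemma \ref{lem:gain} and \eqref{Qbasic},
\[
|KH|\lesssim\eps\lv^{\gamma-2}m_{a_0},\qquad|Q(H,H)|\lesssim\eps^2\lv^\gamma m_{a_0}.
\]
From \eqref{expand} and \eqref{mild} we also get $|H-\eps m_{a_0}|\lesssim\eps\tau\lv^\gamma m_{a_0}$. As $\nu_M\approx\lv^\gamma$, it follows that
\[
\mathcal Q\le-\eps\nu_Mm_{a_0}\big(1-C\tau\lv^\gamma-C\lv^{-2}-C\eps\big),
\]
with $C$ independent of $\eps$. Let $\eps$ be small and $T$ large, and put $Y:=\{T<|v|<T+1\}$. Then there are $c,s_0>0$ such that
\begin{equation}\label{sign}
\mathcal Q(x,v)\le-c\quad\text{whenever }v\in Y\text{ and }\tau(x,v)\le s_0 .
\end{equation}

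\emph{Step 2: $\nabla_x\mathcal Q\in L^p(\Omega\times Y)$.} For $v\in Y$, Lemma \ref{lem:ker} gives
\[
|\nabla_x\mathcal Q|\lesssim|\nabla_xF|+P(|\nabla_xF|/m_{a'}).
\]
The part of the last integral over $|w|<T+2$ lies in $L^p$ by (c). For $|w|\ge T+2$, we have $k(v-w)\lesssim e^{-c_0|w|^2/2}$. By \eqref{USPU} and \eqref{PU}, the remaining part is therefore bounded by a constant times
\[
\int_{\R^3}e^{-c_0|w|^2/2}\big(W+S_\Omega(d^{-\theta})\big)(x,w)\,dw\lesssim\log\big(2+1/d(x)\big).
\]
Here we used \eqref{morrey}, \eqref{polar} and \eqref{intd}. The logarithm belongs to $L^p(\Omega)$.

\emph{Step 3.} Let $\delta=(h,0)$ and $(x,v)\in\Omega_h\times Y$. Since $G$ does not depend on $x$, \eqref{mild} gives
\[
\Delta_\delta F=\int_0^{\tau_*}\Delta_\delta\mathcal Q(x-sv,v)\,ds+\int_{\tau_*}^{\tau^\delta}\mathcal Q^\delta(x-sv,v)\,ds-\int_{\tau_*}^{\tau}\mathcal Q(x-sv,v)\,ds .
\]
One of the last two integrals is zero. The other runs over an interval of length $|\Delta_\delta\tau|$ that ends at the incoming boundary. By \eqref{sign},
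\[
c|\Delta_\delta\tau|\,\one_{\{|\Delta_\delta\tau|\le s_0\}}\le|\Delta_\delta F|+\int_0^{\tau_*}|\Delta_\delta\mathcal Q|(x-sv,v)\,ds .
\]
Since $\Omega$ is convex and $\tau_*\le D/T$, the $L^p(\Omega_h\times Y)$ norm of the right side is
\[
\lesssim|h|\big(\|\nabla_xF\|_{L^p(\Omega\times Y)}+\|\nabla_x\mathcal Q\|_{L^p(\Omega\times Y)}\big).
\]
Divide by $|h|$, and let $h\to0$ along the coordinate axes. Fatou's lemma gives $\nabla_x\tau\in L^p(\Omega\times Y)$. By \eqref{dtau}, this means that $\cN_p(\Omega)<\infty$.
\end{proof}

\appendix

\section{The integrability of $1/N$}

\begin{proof}[Proof of Proposition \ref{prop:geo}]
For $z\in\partial\Omega$ and an inward unit vector $\omega$, let $N=|n(z)\cdot\omega|$. Let $\ell=\ell(z,\omega)$ be the length of the chord from $z$ in the direction $\omega$. As in \cite{CHKS1,CHKS2}, the substitution $x=z+s\omega$ gives
\[
\cN_p(\Omega)=\int_{\partial\Omega}\int_0^{2\pi}\int_0^1\ell\,N^{1-p}\,dNd\varphi\,d\Sigma(z),
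\]
where $\varphi$ is the azimuth of $\omega$ around $n(z)$.

(i) The bound $\ell\le D$ gives finiteness for $p<2$. By Alexandrov's theorem, a convex function has a second order Taylor expansion almost everywhere. So at almost every $z$ there is an interior tangent ball, of some radius $r(z)>0$. Then $\ell\ge2r(z)N$, and the inner integral diverges for $p\ge3$.

(ii) By convexity, $\Omega$ contains a half ball whose flat face lies in the given disc. For $z$ near its center, $\ell$ is bounded below uniformly in $\omega$. So the integral diverges for $p\ge2$.

(iii) This follows from $\ell\le2RN$, where $R$ is the circumscribed radius, and from (i).

(iv) Write $x=(x',x_3)$ and $\zeta(x):=|x'|^m+x_3^2-1$. On $\partial\Omega$ we have $|\nabla\zeta|\approx1$. The eigenvalues of the Hessian of $|x'|^m$ are comparable to $|x'|^{m-2}$. So Taylor's formula and $\zeta(z)=\zeta(z+\ell\omega)=0$ give
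\[
N\approx\ell\big((s+\ell|\omega'|)^{m-2}|\omega'|^2+\omega_3^2\big),\qquad s:=|z'|.
\]
Where $s$ is bounded below, $\ell\approx N$, and the contribution is finite exactly for $p<3$. The region where $N$ is bounded below always contributes a finite amount.

When $s$ and $N$ are both small, $|\omega_3|\lesssim N+s^{m-1}$ and $|\omega'|\approx1$. The term $\ell\omega_3^2$ can then be absorbed, and $N\approx\ell(s+\ell)^{m-2}$. Equivalently,
\[
\ell\approx\min\{Ns^{2-m},N^{1/(m-1)}\}.
\]
Near each pole, the surface measure is comparable to $s\,ds$ times angular measure. For fixed small $s_1$ and $N\to0$,
\[
\int_0^{s_1}\ell\,s\,ds\approx
\begin{cases}
N,&2\le m<4,\\
N\log(1/N),&m=4,\\
N^{3/(m-1)},&m>4.
\end{cases}
\]
Integration against $N^{1-p}dN$ gives the stated range.
\end{proof}

\end{document}
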